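# Compressible Navier–Stokes Flows with Vacuum under Non-Slip Boundary Conditions: Global Classical Solutions and a Sharp Dini Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global classical solutions of the barotropic compressible Navier–Stokes equations in bounded 3D domains with non-slip boundary conditions. The data have small energy, and the density has small Dini mean oscillation at boundary points. The threshold involves no derivative and no pointwise lower bound of the density, so vacuum and large oscillations may occur arbitrarily close to the wall. In particular, small energy suffices once the density has a prescribed Dini modulus of continuity at the boundary. The Dini condition is sharp for the density bound: in a ball, every concave non-Dini modulus admits smooth, almost constant data whose density becomes arbitrarily large in an arbitrarily short time.

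## 1. Introduction and the main results

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{2,1}$ domain, not necessarily simply connected. The density $\rho$ and the velocity $u$ of a viscous barotropic fluid in $\Omega$ obey
$$
\begin{cases}\rho_t+\operatorname{div}(\rho u)=0,\\ (\rho u)_t+\operatorname{div}(\rho u\otimes u)-Lu+\nabla P=0,\end{cases}\qquad L=\mu\Delta+\lambda\nabla\operatorname{div},\tag{1.1}
$$
where
$$P=\rho^\gamma,\qquad\gamma\ge1,\qquad\mu>0,\qquad\lambda\ge\mu/3.\tag{1.2}$$
We prescribe
$$u|_{\partial\Omega}=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).\tag{1.3}$$

Global solutions near a non-vacuum equilibrium go back to Matsumura–Nishida [21]; see Danchin–Tolksdorf [5] for critical spaces. Finite energy weak solutions were constructed by Lions [19], and Hoff [12] developed a small energy theory based on the effective viscous flux. Huang–Li–Xin [14] obtained classical solutions in $\mathbb R^3$ with small energy, vacuum and large oscillations. Their threshold involves no regularity of the density, and the density stays below twice its prescribed initial bound. Cai–Li [2] proved the analogue under slip conditions; see also Xu–Zhong [27].

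Under (1.3) the flux satisfies no usable boundary condition, and less is known. Perepelitsa [23] constructed weak solutions without vacuum in the half-space, and later in bounded domains (see the account in [26]). He assumed a Hölder condition at the boundary and a small ratio $\mu/(\mu+\lambda)$. Huang–Xin–Yan [15] and Wang–Zhong [25, 26] allow vacuum in the disc or the half-plane, but their solutions are weak and their densities are controlled only in Lebesgue spaces of finite exponent.

The closest result is that of Fan–Li [9], who obtained classical solutions with interior vacuum for all viscosities (1.2). They work in a simply connected domain and require $\rho_0\ge\underline\rho>0$ in a boundary strip of fixed width. Their energy threshold depends on $\underline\rho$, on the $C^\alpha$, $W^{1,4}$ and $H^2$ norms of $\rho_0$ near the boundary, and on the $H^2$ norm of $u_0$ there. We replace all these hypotheses by one scale invariant condition at boundary points, and we show that the density bound fails without a condition of this kind.

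We write $\|\cdot\|_s=\|\cdot\|_{L^s(\Omega)}$, $\dot f=f_t+u\cdot\nabla f$, and $\bar f$ for the mean of $f$ over $\Omega$. The mean $\bar\rho$ is conserved. Put
$$\nu=\mu+\lambda,\quad d(x)=\operatorname{dist}(x,\partial\Omega),\quad\Omega_r(z)=\Omega\cap B_r(z),\quad R=2\operatorname{diam}\Omega.$$
Fix any $p\in(1,2]$. The *boundary Dini mean oscillation* of $f$ is
$$\mathcal D(f)=\sup_{z\in\partial\Omega}\int_0^Ro_f(z,r)\frac{dr}r,\qquad o_f(z,r)=\inf_{c\in\mathbb R}\Big(\frac1{|\Omega_r(z)|}\int_{\Omega_r(z)}|f-c|^p\,dx\Big)^{1/p}.\tag{1.4}$$
The initial energy is
$$C_0=\int_\Omega\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,\qquad G(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}ds.$$
For a given $M\ge1$, which may be large, we assume
$$0\le\rho_0\le M,\qquad\bar\rho\ge M^{-1},\qquad u_0\in H^1_0,\qquad\|\nabla u_0\|_2\le M.\tag{1.5}$$
For classical solutions we also assume, for some $q\in(3,6)$ and $g_0\in L^2$,
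$$\rho_0\in W^{2,q},\qquad u_0\in H^2,\qquad-Lu_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g_0.\tag{1.6}$$
None of the norms in (1.6) enters the smallness condition.

**Theorem 1.1.** *There is $\varepsilon>0$, depending only on $\mu,\lambda,\gamma,p,M,\Omega$, with the following property. If (1.5) and (1.6) hold and*
$$C_0+\mathcal D(\rho_0)\le\varepsilon,\tag{1.7}$$
*then (1.1)–(1.3) has a unique global classical solution such that, for $0<\tau<T<\infty$,*
$$
\begin{cases}\rho,P\in C([0,T];W^{2,q}),\qquad\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\ u\in C([0,T];H^2)\cap L^2(0,T;W^{2,6})\cap L^\infty(\tau,T;W^{3,q}),\\ u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).\end{cases}\tag{1.8}
$$
*Moreover $\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2)$ and*
$$0\le\rho\le2\|\rho_0\|_\infty\quad\text{in }\Omega\times(0,\infty).\tag{1.9}$$
*For $1\le s<\infty$ there are $C,\eta>0$, depending only on $s$ and the parameters above, such that*
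$$\|\rho(t)-\bar\rho\|_s+\|u(t)\|_{W^{1,6}}\le Ce^{-\eta t}\qquad(t\ge1).\tag{1.10}$$
*If $\rho_0$ has a zero and $s>3$, then also $\|\nabla\rho(t)\|_s\ge C^{-1}e^{\eta t}$ for $t\geq 1$.*

**Corollary 1.2.** *Let $\omega\ge0$ be nondecreasing with $\int_0^1\omega(r)\,dr/r<\infty$. Assume (1.5), (1.6) and*
$$|\rho_0(x)-\rho_0(z)|\le\omega(|x-z|)\qquad(x\in\Omega,\ z\in\partial\Omega).\tag{1.11}$$
*Then the conclusions of Theorem 1.1 hold whenever $C_0$ is below a positive constant depending only on $\mu,\lambda,\gamma,M,\omega,\Omega$.*

The next theorem shows that (1.9) fails as soon as the Dini integral diverges.

**Theorem 1.3.** *Let $\Omega$ be the unit ball. Let $\omega$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$. For every $\hat\rho>2$ and $\alpha\in(0,1)$ there is $\rho_0\in1+C_c^\infty(\Omega)$ with*
$$1\le\rho_0\le1+\alpha,\qquad|\rho_0(x)-\rho_0(y)|\le\omega(|x-y|),$$
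*such that the classical solution with data $(\rho_0,0)$ satisfies $\|\rho(t)\|_\infty>\hat\rho$ at some time $t\le\alpha$ within its lifespan.*

Since (1.7) involves no derivatives, it also covers discontinuous data.

**Theorem 1.4.** *After reducing $\varepsilon$, conditions (1.5) and (1.7) alone yield a global distributional solution of (1.1)–(1.3) with $u\in L^\infty(0,\infty;H^1_0)$ that satisfies (1.9) and (1.10) almost everywhere.*

**Remark 1.1.** The data of [9, Theorem 1.1] satisfy (1.5) and (1.11) with a Hölder modulus. Corollary 1.2 therefore contains that theorem. Theorem 1.4 gives weak solutions with bounded density and vacuum, without the viscosity restrictions of [15, 23, 26].

**Remark 1.2.** Theorem 1.1 is not tied to any modulus or strip. Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Take
$$\rho_0=1-\chi\Big(\frac{d(x)-h}{\alpha h}\Big),\qquad Lu_0=\nabla P(\rho_0),\qquad u_0|_{\partial\Omega}=0.$$
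For small $\alpha$ and $h$, the oscillation $o_{\rho_0}(z,r)$ vanishes if $r<h/2$ and is at most $C(\alpha h/r)^{1/2}$ otherwise. Hence $\mathcal D(\rho_0)\le C\alpha^{1/2}$ and $C_0\le C\alpha h$. So one fixed $\alpha$ allows a vacuum shell at any small distance $h$ from the wall.

In Theorem 1.4 the vacuum may reach the wall. Place the origin on $\partial\Omega$, with $x_3$ along the inner normal. If $\rho_0=0$ in the cusp $\{|x'|<x_3^2,\ 0<x_3<h\}$ and $\rho_0=1$ elsewhere, then $\mathcal D(\rho_0)\le Ch$.

**Remark 1.3.** Theorem 1.3 shows that the uniform density bound of [2, 14] has no unconditional non-slip analogue, whatever the viscosities. It does not assert blow-up in finite time. Also, (1.7) forces a continuous $\rho_0$ to be close to $\bar\rho$ on $\partial\Omega$ itself, so classical data vanishing on $\partial\Omega$ are not covered.

The proof rests on three points. As in [9, 23, 24], we split off the part of the velocity generated by the pressure. The flux is then a regular term plus a harmonic function $-KP$, and the operator $K$ is unbounded on $L^\infty$.

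*1. An evolution equation for the harmonic part.* Up to a smoothing operator, $K^2=\theta K$ with $\theta=\mu/(2\mu+\lambda)$. This is a form of a classical fact about the Cosserat spectrum [4, 22]. We use it to derive a damped equation for $K\rho$. The damping requires only $\theta<1$, and it replaces the $H^2$ boundary estimates of [9].

*2. Weighted $L^1$ estimates at each boundary scale.* Vacuum persists, so $\rho-\bar\rho$ need not decay in $L^\infty$. We therefore measure oscillations in weighted $L^1$ norms, on which $K$ is bounded by a Schur test in the manner of Forelli–Rudin [10]. Transporting these weights costs only $\|u/d\|_\infty$, so the uniform estimates need no Lipschitz bound on $u$.

*3. Summation over scales.* Summing the oscillations gives a pointwise bound for the flux, as in the elliptic theory with Dini mean oscillation [7]. When the sum diverges, many weak bumps can act together on one boundary point. Mechanisms of this type are known for incompressible flows from Kiselev–Šverák [16] and Elgindi–Masmoudi [8].

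Section 2 collects the tools. Sections 3, 4 and 5 contain the basic, near boundary and higher order estimates, and Section 6 proves the theorems. The potential estimates are proved in the Appendix.

## 2. Preliminaries

Unless stated otherwise, $C$ depends only on $\mu,\lambda,\gamma,p,M,\Omega$. We set
$$\mathcal A(u,v)=\int_\Omega(\mu\nabla u:\nabla v+\lambda\operatorname{div}u\operatorname{div}v)\,dx.$$

### 2.1. Known results

We use the local theory of [3, 13]; compare [9, Lemma 2.1].

**Lemma 2.1.** *Let $\rho_0\ge0$ and $u_0\in H_0^1$ satisfy (1.6), and let $P(\rho_0)\in W^{2,q}$. Then there is a unique solution in the class (1.8) on some interval $[0,T]$. The time $T$ is bounded below in terms of $\|(\rho_0,P(\rho_0))\|_{W^{2,q}}$, $\|u_0\|_{H^2}$ and $\|g_0\|_2$.*

If $\rho_0>0$ on $\partial\Omega$, the hypothesis on $P(\rho_0)$ is automatic, by an argument of Lions–Villani [20]. Indeed, let $f=\rho_0+\alpha$ with $\alpha>0$, and let $\chi\in C_c^\infty(\Omega)$ be a nonnegative cutoff equal to $1$ near $\{\rho_0=0\}$. One integration by parts shows that $I=\int\chi^{2q}|\nabla f|^{2q}f^{-q}$ satisfies $I\le C_{\chi,q}I^{1-1/q}\|\rho_0\|_{W^{2,q}}$. Hence $\sqrt{\rho_0}\in W^{1,2q}$, and $|\nabla^2P(\rho_0)|\le C(|\nabla^2\rho_0|+|\nabla\sqrt{\rho_0}|^2)\in L^q$.

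Let $\mathcal Vf$ denote the solution of $Lv=\nabla f$, $v|_{\partial\Omega}=0$. Note that $\mathcal V1=0$.

**Lemma 2.2.** *For $1<s<\infty$ and $w|_{\partial\Omega}=0$,*
$$\|w\|_{W^{j+2,s}}\le C_s\|Lw\|_{W^{j,s}}\ \ (j=0,1),\qquad\|\mathcal Vf\|_{W^{1,s}}\le C_s\|f\|_s.\tag{2.1}$$
*Moreover $\mathcal Vf(x)=\int_\Omega V(x,y)f(y)\,dy$, where $V(z,\cdot)=0$ for $z\in\partial\Omega$ and, up to the boundary,*
$$|\nabla_x^i\nabla_y^jV(x,y)|\le C|x-y|^{-2-i-j}\qquad(i\le2,\ j\le1).\tag{2.2}$$

The estimates (2.1) are those of [1]. The kernel $V$ is the $y$-divergence of the Green matrix of $-L$. That matrix is bounded by $C|x-y|^{-1}$ [6], and rescaled Schauder estimates in each variable give (2.2).

We also use the Bogovskii operator $\mathcal B$ [11, Section III.3]. For $\bar f=0$ it satisfies $\operatorname{div}\mathcal Bf=f$ and $\|\mathcal Bf\|_{H^1_0}\le C\|f\|_2$. For $b\in H^1_0$ it satisfies $\|\mathcal B\operatorname{div}b\|_2\le C\|b\|_2$.

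### 2.2. The harmonic part of the flux

Define
$$Kf=f-\nu\operatorname{div}\mathcal Vf.$$
Then $Kf$ is harmonic, $K1=1$ and $\overline{Kf}=\bar f$. By (2.1), $K$ is bounded on $L^s$ and on $W^{1,s}$. It is self-adjoint on $L^2$, because $\int g\operatorname{div}\mathcal Vf=\mathcal A(\mathcal Vg,\mathcal Vf)$.

For a solution of (1.1), put $\tilde P=P-P(\bar\rho)$ and $w=u-\mathcal VP$. Then
$$Lw=\rho\dot u,\qquad w|_{\partial\Omega}=0,\qquad F:=\nu\operatorname{div}u-\tilde P=\nu\operatorname{div}w-K\tilde P.\tag{2.3}$$

**Lemma 2.3.** *The operator $K$ has a kernel $k$ with*
$$|\nabla_x^i\nabla_y^jk(x,y)|\le C\delta(x,y)^{-3-i-j}\quad(i,j\le1),\qquad\delta(x,y)=|x-y|+d(x)+d(y).\tag{2.4}$$
*With $\theta=\mu/(2\mu+\lambda)$, every $f\in W^{1,4}$ satisfies*
$$\|(K^2-\theta K)f\|_{W^{1,4}}\le C\|f\|_4.\tag{2.5}$$

*Proof.* Let $\phi_x$ be a radial mollifier centered at $x$, of radius $d(x)/2$. By the mean value property and self-adjointness, $K$ has the kernel $k(x,y)=\int\phi_yK\phi_x$. Derivatives of $k$ are represented in the same way by derivatives of the mollifiers, so
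$$|\nabla_x^i\nabla_y^jk|\le Cd(x)^{-3/2-i}d(y)^{-3/2-j}.$$
This gives (2.4) when $|x-y|\le d(x)/2$. Otherwise $\delta\le6|x-y|$, and (2.4) follows from (2.2), since $k=-\nu\operatorname{div}_xV$ off the diagonal.

For (2.5) we adapt an argument of Crouzeix [4]. Put $h=Kf$, $v=\mathcal Vh\in W^{2,4}$ and $H=h-\lambda\operatorname{div}v$. Both $\operatorname{div}v=(h-Kh)/\nu$ and $H$ are harmonic, and $\mu\Delta v=\nabla H$. Choose $\varphi\in C^{2,1}(\overline\Omega)$ equal to $d$ near $\partial\Omega$, and let
$$U=2\mu\nabla\varphi\cdot v-\varphi H.$$
Then $U$ vanishes on $\partial\Omega$. In $\Delta U$ the terms containing $\nabla H$ cancel:
$$\Delta U=4\mu\nabla^2\varphi:\nabla v+2\mu\nabla\Delta\varphi\cdot v-H\Delta\varphi.$$
Hence $\|U\|_{W^{2,4}}\le C\|f\|_4$. Since $v=0$ on $\partial\Omega$, we have there
$$\nabla\varphi\cdot\nabla U=2\mu\operatorname{div}v-H=(2\mu+\lambda)\operatorname{div}v-h.$$
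The function $(2\mu+\lambda)\operatorname{div}v-h$ is harmonic in $\Omega$, so its $W^{1,4}$ norm is at most $C\|U\|_{W^{2,4}}$. It equals $-(Kh-\theta h)/(1-\theta)$, which proves (2.5). ∎

### 2.3. Weighted oscillations at the boundary

The regularity of $\Omega$ gives, for $x\in\overline\Omega$ and $0\le b<1$,
$$|\Omega_s(x)|\ge C^{-1}s^3\quad(s\le R),\qquad\int_{\Omega_s(x)}d^{-b}\le C_bs^{3-b}\quad(s>0).\tag{2.6}$$
Fix $\beta=(p-1)/(2p)$. For $z\in\partial\Omega$ and $0<r\le R$, set
$$\ell(x)=r+|x-z|,\qquad W(x)=W_{z,r}(x)=r^{1/2}d(x)^{-\beta}\ell(x)^{\beta-7/2}.$$
From $d\le\ell$ and (2.6) we obtain
$$W\ge r^{1/2}\ell^{-7/2},\qquad|\nabla W|\le CW/d,\qquad\int_{\{2^jr\le\ell<2^{j+1}r\}}W\le C2^{-j/2}.\tag{2.7}$$
In particular $C^{-1}\le\int W\le C$. Define
$$\|f\|_{z,r}=\int_\Omega|f|W,\qquad[f]_{z,r}=\inf_{c\in\mathbb R}\|f-c\|_{z,r},\qquad\langle f\rangle_{z,r}=\frac{\int fW}{\int W},$$
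$$\mathcal N(f)=\sup_{z\in\partial\Omega}\int_0^R[f]_{z,r}\frac{dr}r.$$
Then $\|f-\langle f\rangle_{z,r}\|_{z,r}\le2[f]_{z,r}$, and (2.7) implies
$$[f]_{z,r}\le Cr^{1/4}\|f\|_{C^{1/4}}.\tag{2.8}$$

**Lemma 2.4.** *For bounded $f$, $z\in\partial\Omega$ and $0<r\le R$,*
$$\sum_{j\ge0,\ 2^jr\le R}[f]_{z,2^jr}+\|f-\bar f\|_1+|\langle f\rangle_{z,r}-\bar f|\le C\mathcal N(f),\tag{2.9}$$
$$\mathcal N(f)\le C\mathcal D(f),\qquad\mathcal N(f)\le C\int_\Omega|f|d^{-3}.\tag{2.10}$$

*Proof.* Weights with comparable radii are comparable. This bounds the sum in (2.9) and gives $|\langle f\rangle_{z,s}-\langle f\rangle_{z,2s}|\le C[f]_{z,2s}$. For $s\in[R/2,R]$ we have $W_{z,s}\ge C^{-1}$, so $\|f-\langle f\rangle_{z,s}\|_1\le C[f]_{z,s}$. Telescoping yields (2.9).

Let $c_j$ attain the infimum defining $o_j=o_f(z,2^jr)$. Then $|c_j-c_{j-1}|\le Co_j$. Hölder's inequality and (2.6) with $b=1/2$ give
$$\|f-c_0\|_{z,r}\le C\sum_{j\ge0}2^{-j/2}(o_j+|c_j-c_0|)\le C\sum_{j\ge0}2^{-j/2}o_j.$$
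Since $o_f(z,\cdot)$ is constant on $[R/2,\infty)$, we have $\int_0^Ro_f(z,2^jr)\,dr/r\le(1+j)\mathcal D(f)$. This proves the first part of (2.10). The second follows from $\int_0^\infty W_{z,r}\,dr/r\le Cd^{-3}$. ∎

The proof of the next lemma is given in the Appendix.

**Lemma 2.5.** *Let $f$ be bounded, and let $b$ be a Lipschitz vector field vanishing on $\partial\Omega$. Then*
$$[Kf]_{z,r}\le C[f]_{z,r},\qquad[K\operatorname{div}b]_{z,r}\le C\|b/d\|_{z,r},\tag{2.11}$$
$$\|Kf-\bar f\|_\infty\le C\mathcal N(f),\qquad\|d^{-1}\mathcal Vf\|_\infty\le C\mathcal N(f)+C\|f\|_\infty^{2/3}\mathcal N(f)^{1/3},\tag{2.12}$$
$$\|\nabla\mathcal Vf\|_\infty\le C(1+\|f\|_\infty)\log(e+\|f\|_{W^{1,6}}).\tag{2.13}$$

## 3. A priori estimates I: Basic energy estimates

Let $(\rho,u)$ be a solution in the class (1.8) on $[0,T]$, with data satisfying (1.5). Set
$$\Lambda(t)=\|u/d\|_\infty+\|F\|_\infty.$$
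Global existence will follow from the next assertion, whose proof is completed in Section 4.

**Lemma 3.1.** *There is $\varepsilon=\varepsilon(\mu,\lambda,\gamma,p,M,\Omega)>0$ such that (1.7) and*
$$\int_0^T\Lambda\,dt\le\nu\log2\tag{3.1}$$
*imply $\int_0^T\Lambda\,dt\le\frac12\nu\log2$.*

Note that (3.1) implies (1.9) on $[0,T]$. Indeed, along a particle path either $\rho\equiv0$ or $\nu\frac d{dt}\log\rho=-\tilde P-F$, and $\tilde P\ge0$ whenever $\rho\ge\|\rho_0\|_\infty$.

The estimates of this section follow Hoff [12] and Fan–Li [9, Section 3]. They use only an upper bound for the density. Put
$$\sigma=\min\{1,t\},\qquad\Phi=\|\nabla u\|_2^2+\|\rho-\bar\rho\|_2^2,\qquad\Psi=\|\sqrt\rho\,\dot u\|_2^2,\qquad S=\|\nabla w\|_{C^{1/4}}+\|\tilde P\|_4.$$

**Lemma 3.2.** *Suppose $\rho\le\hat\rho$ on $[0,T]$. There are $\varepsilon_0,\kappa,C>0$, depending also on $\hat\rho$ but not on $T$, such that $C_0\le\varepsilon_0$ implies*
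$$\int_0^Te^{\kappa t}\Phi\,dt\le CC_0,\tag{3.2}$$
$$\sup_{[0,T]}e^{\kappa t}(\Phi+\sigma\Psi)+\int_0^Te^{\kappa t}\big(\Psi+\sigma\|\nabla\dot u\|_2^2\big)dt\le C,\tag{3.3}$$
$$\int_0^Te^{\kappa t/32}S\,dt\le CC_0^{1/16}.\tag{3.4}$$

*Proof. Step 1.* The energy $\mathcal E=\int(\frac12\rho|u|^2+G(\rho))$ satisfies $\mathcal E'+\mathcal A(u,u)=0$. Since $G(\rho)$ is comparable to $(\rho-\bar\rho)^2$, we have $\mathcal E\le C\Phi$. Testing the momentum equation with $b=\mathcal B(\rho-\bar\rho)$ gives
$$\int\tilde P(\rho-\bar\rho)=\frac d{dt}\int\rho u\cdot b+\int\rho u\cdot\mathcal B\operatorname{div}(\rho u)-\int\rho u\otimes u:\nabla b+\mathcal A(u,b).$$
The left side is at least $\bar\rho^{\gamma-1}\|\rho-\bar\rho\|_2^2$. The last three terms are bounded by $C\|\nabla u\|_2^2+C\|\nabla u\|_2\|\rho-\bar\rho\|_2$. So for small $\alpha>0$ the functional $\mathcal E_1=\mathcal E-\alpha\int\rho u\cdot b$ is comparable to $\mathcal E$ and satisfies $\mathcal E_1'+C^{-1}\Phi\le0$. This proves (3.2).

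*Step 2.* By (2.1) and (2.3), we have $\|\nabla w\|_2^2\le C\Phi$, $\|\nabla w\|_6^2\le C\Psi$, and $\|\nabla\mathcal VP\|_s^s\le C\Phi$ for $2\le s\le6$. Therefore
$$\|\nabla u\|_3^3\le C\Phi^{3/4}\Psi^{3/4}+C\Phi,\qquad\|\nabla u\|_4^4\le C\Phi^{1/2}\Psi^{3/2}+C\Phi.\tag{3.5}$$
Test $\rho\dot u=Lu-\nabla\tilde P$ with $\dot u$, which vanishes on $\partial\Omega$. Using $\dot P=-\gamma P\operatorname{div}u$, we get
$$\frac d{dt}\Big(\frac12\mathcal A(u,u)-\int\tilde P\operatorname{div}u\Big)+\Psi\le C\|\nabla u\|_3^3+C\Phi.$$
Add a large multiple of $\mathcal E$ inside the derivative. The resulting functional $\Phi_1$ is comparable to $\Phi$ and, by (3.5),
$$\Phi_1'+\tfrac12\Psi\le C\Phi(1+\Phi_1^2).$$
Since $\Phi_1(0)\le C$, a continuity argument and (3.2) give $\Phi_1\le\Phi_1(0)+1$ for small $C_0$. Multiplying by $e^{\kappa t}$ and using (3.2) again, we bound $e^{\kappa t}\Phi$ and $\int e^{\kappa t}\Psi$.

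*Step 3.* Write $\rho\dot u^j=\partial_i\mathbb S^{ij}$ with $\mathbb S^{ij}=\mu\partial_iu^j+(\lambda\operatorname{div}u-\tilde P)\delta_{ij}$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ gives
$$\rho(\partial_t+u\cdot\nabla)\dot u^j=\partial_i\big(\dot{\mathbb S}^{ij}+\mathbb S^{ij}\operatorname{div}u-\mathbb S^{lj}\partial_lu^i\big).$$
The bracket equals $\mu\partial_i\dot u^j+\lambda\delta_{ij}\operatorname{div}\dot u+O(|\nabla u|^2+|\nabla u|)$. Testing with $\dot u$ and using (3.5), we find
$$\Psi'+\mu\|\nabla\dot u\|_2^2\le C\Psi^2+C\Phi.$$
Multiply by $\sigma e^{\kappa t}$. Since $\int\Psi\le C$, Grönwall's inequality completes (3.3).

*Step 4.* Interpolation and (2.1) give
$$\|\nabla w\|_{C^{1/4}}\le C\|\nabla w\|_2^{1/8}\|\nabla w\|_{W^{1,6}}^{7/8}\le C\Phi^{1/16}\|\nabla\dot u\|_2^{7/8}.$$
By Hölder's inequality, this term contributes to (3.4) at most
$$C\Big(\int_0^Te^{\kappa t}\Phi\Big)^{1/16}\Big(\int_0^T\sigma\|\nabla\dot u\|_2^2\Big)^{7/16}\Big(\int_0^\infty\sigma^{-7/8}e^{-\kappa t/16}\Big)^{1/2}\le CC_0^{1/16}.$$
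The term $\|\tilde P\|_4\le C\Phi^{1/4}$ contributes at most $CC_0^{1/4}$. ∎

## 4. A priori estimates II: Near boundary estimates

In this section we assume (3.1) and (1.7) with $\varepsilon$ small. Lemma 3.2 then applies with $\hat\rho=2M$.

### 4.1. The estimate at a single scale

**Lemma 4.1.** *There is $\kappa_1>0$ such that, for all $z\in\partial\Omega$, $0<r\le R$ and $t\le T$,*
$$[P(t)]_{z,r}\le Ce^{-\kappa_1t}[\rho_0]_{z,r}+Cr^{1/4}\int_0^te^{-\kappa_1(t-s)}S(s)\,ds.\tag{4.1}$$
*The constants are independent of $z$, $r$ and $T$.*

*Proof.* Fix $z$ and $r$, and drop them from $[\cdot]$ and $\langle\cdot\rangle$.

*Step 1. A reference density.* Let $m(t)$ solve
$$\nu m'=-m\big(P(m)-P(\bar\rho)+\langle F\rangle\big),\qquad m(0)=\langle\rho_0\rangle.$$
By Lemma 2.4 and (1.7), $m(0)\in[\bar\rho/2,2\bar\rho]$. Moreover
$$\nu\frac d{dt}\big|\log(m/\bar\rho)\big|+|P(m)-P(\bar\rho)|\le\Lambda.$$
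Hence $m$ exists on $[0,T]$, and (3.1) gives
$$\bar\rho/4\le m\le4\bar\rho,\qquad\int_0^T|m'|\,dt\le C.\tag{4.2}$$
Put $g=\rho-m$ and $Q=P(\rho)-P(m)-P'(m)g$. The convexity of $P$, the bound $\rho\le 2M$ and (4.2) imply
$$\operatorname{sgn}(g)\big(P(\rho)-P(m)\big)\ge m^{\gamma-1}|g|,\qquad|Q|\le Cg^2.\tag{4.3}$$
Both inequalities remain valid where $\rho=0$. We shall estimate
$$X=\|g\|_{z,r},\qquad Y=\|g^2\|_{z,r},\qquad Z=[K\rho].$$

*Step 2. Damping of $X$ and $Y$.* Let $H=P(\rho)-P(m)+F-\langle F\rangle$, so that $\operatorname{div}u=H/\nu-m'/m$. The continuity equation becomes $g_t+\operatorname{div}(gu)=-mH/\nu$. Consequently
$$|g|_t+\operatorname{div}(|g|u)=-\frac m\nu\operatorname{sgn}(g)H,$$
$$(g^2)_t+\operatorname{div}(g^2u)=-\frac{\rho+m}\nu gH+\frac{m'}mg^2.$$
Integrate both identities against $W$. No boundary term appears, because $|u|W=O(d^{1-\beta})$. By (2.7) we have $|u\cdot\nabla W|\le C\Lambda W$.

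Since $\tilde P-P'(m)\rho-Q$ is constant in $x$, the relations (2.3), (2.8) and (2.11) give
$$\|F-\langle F\rangle\|_{z,r}\le C(Z+Y+r^{1/4}S).$$
We use this bound in the first identity and $|F-\langle F\rangle|\le2\Lambda$ in the second. With (4.3) we obtain, for some $\kappa_1>0$,
$$X'+2\kappa_1X\le C\Lambda X+C(Z+Y+r^{1/4}S),\tag{4.4}$$
$$Y'+2\kappa_1Y\le C(\Lambda+|m'|)(X+Y).\tag{4.5}$$

*Step 3. Damping of $Z$.* Apply $K$ to
$$\rho_t=-\operatorname{div}(gu)-m\operatorname{div}w-\frac m\nu(\tilde P-K\tilde P).$$
Write $K-K^2=(1-\theta)K-(K^2-\theta K)$, and note that $(1-\theta)/\nu=1/(2\mu+\lambda)$. Up to a function of $t$ alone,
$$
\partial_tK\rho+\frac{mP'(m)}{2\mu+\lambda}K\rho=-K\operatorname{div}(gu)-\frac m{2\mu+\lambda}KQ-mK\operatorname{div}w+\frac m\nu(K^2-\theta K)\tilde P.
$$
By (2.11) and (4.3), the first two terms on the right have seminorms at most $C\Lambda X$ and $CY$. By (2.11), (2.8), (2.5) and the embedding $W^{1,4}\subset C^{1/4}$, the last two have seminorms at most $Cr^{1/4}S$. After decreasing $\kappa_1$, we get for almost every $t$
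$$Z'+2\kappa_1Z\le C\Lambda X+CY+Cr^{1/4}S.\tag{4.6}$$

*Step 4. Conclusion.* Apart from terms whose coefficients are integrable in time, the system (4.4)–(4.6) is triangular. For a large fixed $A$, the sum $E=X+AZ+A^2Y$ therefore satisfies
$$E'+\kappa_1E\le C(\Lambda+|m'|)E+Cr^{1/4}S.$$
We have $E(0)\le C[\rho_0]$ and $[P]\le CX$. Grönwall's inequality, (3.1) and (4.2) now give (4.1). ∎

### 4.2. The proof of Lemma 3.1

Integrate (4.1) with respect to $dr/r$ and take the supremum over $z$. By (2.10) and (3.4),
$$\mathcal N(P(t))\le C\big(\mathcal D(\rho_0)+C_0^{1/16}\big)e^{-\kappa_2t},\qquad\kappa_2=\min\{\kappa_1,\kappa/32\}.$$
Since $|w|\le d\,\|\nabla w\|_\infty$, the relations (2.3) and (2.12) yield
$$\Lambda\le C\big(S+\mathcal N(P)+\mathcal N(P)^{1/3}\big).$$
Hence $\int_0^T\Lambda\,dt\le C\varepsilon^{1/48}$, which is at most $\frac12\nu\log2$ for small $\varepsilon$. ∎

## 5. A priori estimates III: Higher order estimates

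The following continuation argument is of standard type; compare [9, 14, 24]. Here constants may depend on the data and on $T^*$.

**Lemma 5.1.** *Assume (1.5), (1.6) and $\rho_0>0$ on $\partial\Omega$. Suppose that the solution exists on $[0,T^*)$ with $T^*<\infty$, that $\rho\le\hat\rho$ there, and that $C_0\le\varepsilon_0(\hat\rho)$. Then the solution extends beyond $T^*$.*

*Proof.* All time norms below are taken over $(T^*/2,T^*)$. By (3.3), $\Psi$ is bounded there and $\nabla\dot u\in L^2L^2$.

*Step 1.* The continuity equation, (2.1) and (2.13) give
$$\frac d{dt}\|\nabla\rho\|_6\le C\|\nabla u\|_\infty\|\nabla\rho\|_6+C\|u\|_{W^{2,6}},$$
$$\|u\|_{W^{2,6}}\le C(\|\nabla\dot u\|_2+\|\nabla\rho\|_6),\qquad\|\nabla u\|_\infty\le C\|\nabla\dot u\|_2+C\log(e+\|\nabla\rho\|_6).$$
Thus $y=\log(e+\|\nabla\rho\|_6)$ satisfies $y'\le C(y+\|\nabla\dot u\|_2)$. It follows that
$$\rho\in L^\infty W^{1,6},\qquad u\in L^\infty H^2\cap L^2W^{2,6},\qquad u_t\in L^2H^1.$$
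The function $\sqrt\rho$ solves $(\partial_t+u\cdot\nabla)\sqrt\rho=-\frac12\sqrt\rho\operatorname{div}u$, and $\sqrt{\rho_0}\in W^{1,6}$. Hence $\nabla\sqrt\rho$ and $(\sqrt\rho)_t$ belong to $L^\infty L^6$.

*Step 2.* For $s\in\{2,q\}$, put $N_s=\|\rho\|_{W^{2,s}}+\|P\|_{W^{2,s}}$. By (2.1), $\|u\|_{W^{3,s}}\le C(\|\nabla\dot u\|_s+N_s)$. Differentiating the transport equations for $\rho$ and $P$ twice, we obtain
$$N_s'\le C(1+\|u\|_{W^{2,6}})N_s+C\|\nabla\dot u\|_s.\tag{5.1}$$
So $N_2$ is bounded. The equation for $P$ then gives $P_t\in L^\infty H^1$ and $\|P_{tt}\|_2\le C(1+\|\nabla u_t\|_2)$.

*Step 3.* The time derivative of the momentum equation is
$$\rho u_{tt}-Lu_t+\nabla P_t=\sqrt\rho\,h,\qquad h=-2(\sqrt\rho)_t\dot u-\sqrt\rho\,(u\cdot\nabla u)_t,$$
and $\|h\|_2\le C(1+\|\nabla u_t\|_2)$. Testing with $u_{tt}$ gives
$$\frac d{dt}\Big(\frac12\mathcal A(u_t,u_t)-\int P_t\operatorname{div}u_t\Big)+\frac12\|\sqrt\rho\,u_{tt}\|_2^2\le C(1+\|\nabla u_t\|_2^2).$$
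Hence $\sqrt\rho\,u_{tt}\in L^2L^2$. By (2.1), $u_t\in L^2H^2$, and therefore $\nabla\dot u\in L^2L^6$. Now (5.1) bounds $N_q$.

At each time the compatibility condition holds with $-\sqrt\rho\,\dot u$ in place of $g_0$. All the norms in Lemma 2.1 thus stay bounded as $t\uparrow T^*$, and the solution extends. ∎

## 6. Proofs of the main results

### Proof of Theorem 1.1

Letting $r\to0$ in Lemma 2.4 shows that $|\rho_0-\bar\rho|\le C\varepsilon$ on $\partial\Omega$. So $\rho_0>0$ there, and Lemma 2.1 provides a unique solution on a maximal interval $[0,T^*)$.

The function $t\mapsto\int_0^t\Lambda$ is continuous and vanishes at $t=0$. By Lemma 3.1, (3.1) holds for every $T<T^*$. This gives (1.9), and Lemma 5.1 yields $T^*=\infty$.

The decay (1.10) follows from (3.3), (1.9) and $\|u\|_{W^{1,6}}\le C(\Psi^{1/2}+\Phi^{1/6})$. The same bounds control $\sqrt\rho\,u_t=\sqrt\rho\,(\dot u-u\cdot\nabla u)$ in $L^2$ for $t\ge1$.

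For the last assertion we argue as in Li–Xin [18] and [9]. A zero of $\rho_0$ persists along its particle path. Hence, for $s>3$ and some $\vartheta\in(0,1)$,
$$\bar\rho\le\|\rho-\bar\rho\|_\infty\le C\|\rho-\bar\rho\|_2^\vartheta\|\nabla\rho\|_s^{1-\vartheta}.$$
Together with (1.10), this gives the exponential growth. ∎

### Proof of Corollary 1.2

Take $p=2$. Then $o_{\rho_0}(z,r)\le\min\{\omega(r),Cr^{-3/2}C_0^{1/2}\}$. For every $s\in(0,R)$ it follows that
$$\mathcal D(\rho_0)\le\int_0^s\omega(r)\frac{dr}r+Cs^{-3/2}C_0^{1/2}.$$
Choosing first $s$ and then $C_0$ small gives (1.7). ∎

### Proof of Theorem 1.3

We take $M=p=2$ and allow constants to depend on $\hat\rho$. Fix $z_0\in\partial\Omega$, write $x^\perp=x-(x\cdot z_0)z_0$, and define the cones
$$\mathcal C_a=\{x\in\Omega:\ x\cdot z_0>0,\ d(x)\le1/4,\ |x^\perp|\le a\,d(x)\}.$$
For $x\in\mathcal C_a$, the point $x^*=|x|z_0$ satisfies $d(x^*)=d(x)$ and $|x-x^*|\le2a\,d(x)$.

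*Step 1. The kernels in a narrow cone.* If $h$ is a homogeneous harmonic polynomial of degree $j$, direct computation gives
$$\mathcal Vh=\frac{(|x|^2-1)\nabla h}{2((2\mu+\lambda)j+\mu)},\qquad Kh=\theta_jh,\qquad\theta_j=\frac{\mu(j+1)}{(2\mu+\lambda)j+\mu}\ge\theta.$$
Being self-adjoint with harmonic range, $K$ vanishes on the orthogonal complement of the harmonic functions. Expansion in spherical harmonics therefore yields
$$k(z_0,sz_0)=\frac1{4\pi}\sum_{j\ge0}\theta_j(2j+1)(2j+3)s^j\ge\frac\theta{4\pi}(1-s)^{-3}\qquad(0\le s<1).$$
By (2.4), there is $a_0\in(0,1/8]$ such that
$$k(z_0,y)\ge C^{-1}d(y)^{-3}\qquad(y\in\mathcal C_{a_0}).\tag{6.1}$$

Next let $a\le a_0$ and $x,y\in\mathcal C_a$ with $d(y)\ge4d(x)$. Rotational symmetry gives $V(x^*,y^*)^\perp=0$. Since $V(z_0,\cdot)=0$, (2.2) gives $|\nabla_yV(x^*,\cdot)|\le Cd(x)d(y)^{-4}$ on the segment $[y,y^*]$. It also gives $|\nabla_xV(\cdot,y)|\le Cd(y)^{-3}$ on $[x,x^*]$. Hence
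$$|V(x,y)^\perp|\le Ca\,d(x)d(y)^{-3}.$$
If instead $d(y)<4d(x)$, then $|x-y|\le7d(x)$, and we use $|V|\le C|x-y|^{-2}$. Consequently, if $0\le\Pi\le\hat\rho^\gamma$ is supported in $\mathcal C_a$, then
$$|(\mathcal V\Pi)(x)^\perp|\le Cd(x)\Big(1+a\int\Pi\,d^{-3}\Big)\qquad(x\in\mathcal C_a).\tag{6.2}$$

*Step 2. The data.* Fix a nonzero $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $|\nabla\chi|\le1$. For $0<a_1<a_0$ and $2\le J\le J'$, let
$$\rho_0=1+\zeta_0,\qquad\zeta_0(x)=\frac12\sum_{j=J}^{J'}\omega(r_j)\,\chi\Big(\frac{x-(1-4^{-j})z_0}{r_j}\Big),\qquad r_j=\frac{a_14^{-j}}2.$$
The bumps have disjoint supports contained in $\mathcal C_{a_1}$. Concavity gives $\omega(r_j)\min\{1,s/r_j\}\le\omega(s)$, so $\rho_0$ has modulus $\omega$.

As $J\to\infty$, both $\|\zeta_0\|_\infty$ and $C_0$ tend to zero, uniformly in $J'$. For fixed $a_1$ and $J$,
$$N:=\int\zeta_0\,d^{-3}\ge C^{-1}a_1^3\sum_{j=J}^{J'}\omega(r_j)\longrightarrow\infty\qquad(J'\to\infty).$$
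We shall choose a constant $A$, then $a_1$ and a time $\tau\le\alpha$, then $J$, and finally $J'$.

Suppose that $\rho\le\hat\rho$ for as long as the solution exists in $[0,\tau]$. For large $J$, Lemma 5.1 shows that it exists on all of $[0,\tau]$, and (3.4) gives $\int_0^\tau S\le a_1$.

*Step 3. Splitting the pressure.* Let $\psi$ and $\zeta$ solve $\dot\psi=-\operatorname{div}u$ and $\dot\zeta=0$, with initial values $0$ and $\zeta_0$. Then $\rho=e^\psi(1+\zeta)$ and
$$P=e^{\gamma\psi}+\Pi,\qquad e^{\gamma\psi}\zeta\le\Pi\le\hat\rho^\gamma,\qquad\operatorname{supp}\Pi=\operatorname{supp}\zeta.$$
Put
$$I(t)=\int\Pi\,d^{-3},\qquad\Theta(t)=1+S+I+\mathcal N(e^{\gamma\psi}).$$
By (2.10), $\mathcal N(P)\le C\Theta$. Hence (2.3) and Lemma 2.5 give
$$\|u/d\|_\infty+\|\operatorname{div}u\|_\infty+\mathcal N(\operatorname{div}u)\le C\Theta.\tag{6.3}$$
Let $t_1\le\tau$ be the largest time such that $\int_0^{t_1}\Theta\le A$ and $\operatorname{supp}\zeta(t)\subset\mathcal C_{a_0}$ for $t\le t_1$. We write $C_A$ for constants that depend also on $A$, but not on $a_1,\tau,J,J'$.

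On $[0,t_1]$, (6.3) shows that $|\psi|\le C_A$. It also shows that $d$ changes along particle paths by a factor between $C_A^{-1}$ and $C_A$. The Jacobian of the flow is $e^{-\psi}$, so
$$I(t)\ge N/C_A.\tag{6.4}$$
With $c(t)=-\int_0^t\langle\operatorname{div}u\rangle_{z,r}$, the equation for $\psi$ and (2.7) give
$$\frac d{dt}\|\psi-c\|_{z,r}\le C\Theta\|\psi-c\|_{z,r}+2[\operatorname{div}u]_{z,r}.$$
Apply Grönwall's inequality, integrate in $dr/r$, and use (6.3). We obtain $\mathcal N(\psi)\le C_A$, and hence $\mathcal N(e^{\gamma\psi})\le C_A$.

*Step 4. The contradiction.* The point $z_0$ does not move. By (6.1) and (2.12),
$$\nu\psi_t(z_0,t)=\big(K\Pi+Ke^{\gamma\psi}-P-\nu\operatorname{div}w\big)(z_0,t)\ge C^{-1}I-C_A-CS.$$
Since $\psi(z_0,t)\le\log\hat\rho$, integration bounds $\int_0^{t_1}I$, and therefore
$$\int_0^{t_1}\Theta\,dt\le C_1+C_A\tau,\tag{6.5}$$
where $C_1$ does not depend on $A$.

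Let $a(t)$ be the maximum of $|x^\perp|/d(x)$ over $\operatorname{supp}\zeta(t)$. Write $u=w+\mathcal Ve^{\gamma\psi}+\mathcal V\Pi$ and use (2.12), (6.2) and (6.3). Along particle paths in the support,
$$\frac d{dt}\frac{|x^\perp|}{d(x)}\le C\Theta\,a(t)+C_A+CS.$$
Grönwall's inequality gives $a(t)\le C_A(a_1+\tau)$.

Now take $A=C_1+2$. Choose $a_1$ and $\tau$ so small that $a(t)\le a_0/2$ and the right side of (6.5) is at most $A-1$. Choose $J$ so large that the requirements of Step 2 hold, that $\zeta_0\le\alpha$, and that $d\le C_A4^{-J}\le1/8$ on $\operatorname{supp}\zeta(t)$.

Both conditions defining $t_1$ then hold with a strict margin, so $t_1=\tau$. By (6.4), $N\tau/C_A\le A$. This is false for large $J'$, and the theorem follows. ∎

### Proof of Theorem 1.4

Let $\phi_h$ be a standard mollifier of radius $h$, and set
$$\rho_0^h=h+\frac{\phi_h*(1_\Omega\rho_0)}{\phi_h*1_\Omega}.$$
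Choose $u_0^h\in C_c^\infty(\Omega)$ converging to $u_0$ in $H^1$.

For $r\ge h$, Young's inequality gives $o_{\rho_0^h}(z,r)\le Co_{\rho_0}(z,2r)$. For $r<h$, we use $|\nabla\rho_0^h|\le Ch^{-1}o_{\rho_0}(z,2h)$ on $\Omega_h(z)$ and obtain $o_{\rho_0^h}(z,r)\le C(r/h)\mathcal D(\rho_0)$. Hence $\mathcal D(\rho_0^h)\le C\mathcal D(\rho_0)$. The energies converge to $C_0$, and (1.6) holds because $\rho_0^h>0$. Theorem 1.1, with $2M$ in place of $M$, gives solutions $(\rho^h,u^h)$ that satisfy (1.9), (1.10) and (3.3) uniformly.

We pass to the limit by the method of Lions [19]. Along a subsequence, $u^h\rightharpoonup u$ weakly-$*$ in $L^\infty H^1_0$. By the equations, $\rho^h\to\rho$ and $\rho^hu^h\to\rho u$ in $C([0,T];H^{-1})$ for every $T$. This identifies all the limits except that of the pressure.

By (2.3), (3.3) and interior estimates for harmonic functions, $F^h$ is bounded in $L^2(0,T;L^2\cap H^1_{\rm loc})$. Thus $\int_0^t\!\int(\rho^h-\rho)F^h\to0$, and
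$$\nu\liminf_{h\to0}\int_0^t\!\!\int(\rho^h-\rho)\operatorname{div}u^h=\liminf_{h\to0}\int_0^t\!\!\int(\rho^h-\rho)\big(P(\rho^h)-P(\rho)\big)\ge0.$$
The identity
$$\int\rho\log\rho\,dx\,\Big|_0^t=-\int_0^t\!\!\int\rho\operatorname{div}u$$
holds for the approximations. It also holds for the limit, because a bounded solution of the continuity equation with $u\in L^2H^1_0$ is renormalized [17]. Therefore
$$\limsup_{h\to0}\int\rho^h\log\rho^h\,(t)\le\int\rho\log\rho\,(t).$$
Strict convexity gives $\rho^h(t)\to\rho(t)$ in $L^2$, which identifies the pressure. The bounds pass to the limit by lower semicontinuity. ∎

## Appendix. Proof of Lemma 2.5

*Step 1. Proof of (2.11).* Integration by parts gives
$$K\operatorname{div}b(x)=-\int d(y)\nabla_yk(x,y)\cdot\frac{b(y)}{d(y)}\,dy.$$
Let $k_1$ be either $k$ or $d(y)\nabla_yk$. By (2.4), $|k_1|\le C\delta^{-3}$ and $|\nabla_xk_1|\le C\delta^{-4}$. Choose $x_0\in\Omega_r(z)$ with $d(x_0)\ge r/C$. By Fubini's theorem and $K1=1$, it suffices to prove
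$$\int_\Omega|k_1(x,y)-k_1(x_0,y)|\,W(x)\,dx\le CW(y).\tag{A.1}$$
Put $s=\ell(y)$, so that $\delta(x_0,y)\ge s/C$. Let $c_1>0$ be a small constant depending on $\Omega$.

Suppose first that $\ell(x)\le c_1s$. Then $|y-z|\ge(1-c_1)s$. The points $x$ and $x_0$ are joined in $\Omega$ by a path of length at most $C\ell(x)$, and this path stays at distance at least $s/2$ from $y$. By (2.7), this region contributes at most
$$Cs^{-4}\int_{\{\ell\le s\}}\ell\,W\le Cr^{1/2}s^{-7/2}\le CW(y).$$

In the region $\ell(x)>c_1s$, the term $k_1(x_0,y)$ contributes at most $Cs^{-3}(r/s)^{1/2}\le CW(y)$. The term $k_1(x,y)$ contributes at most
$$Cr^{1/2}s^{\beta-7/2}\int_\Omega\frac{d(x)^{-\beta}\,dx}{(|x-y|+d(y))^3}\le Cr^{1/2}s^{\beta-7/2}\sum_{j\ge0}(2^jd(y))^{-\beta}\le CW(y),$$
by (2.6) and $\beta>0$. This proves (A.1).

*Step 2. The bound for $Kf$.* Given $x\in\Omega$, let $z$ be a nearest boundary point and $r=d(x)$. On $B_r(x)$ we have $W_{z,r}\ge C^{-1}r^{-3}$. The mean value property gives
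$$|Kf(x)-\langle Kf\rangle_{z,r}|\le C[Kf]_{z,r}.$$
The first part of (2.12) now follows from (2.9), (2.11) and $\overline{Kf}=\bar f$.

*Step 3. The bound for $v=\mathcal Vf$.* We use the elementary inequality
$$\int|x-y|^{-2}|h(y)|\,dy\le C\|h\|_\infty^{2/3}\|h\|_1^{1/3}.\tag{A.2}$$
Choose $r_0$ such that $\Omega$ has an interior tangent ball of radius $2r_0$ at each boundary point. If $d(x)\ge r_0$, the claim follows from (A.2) with $h=f-\bar f$ and from (2.9).

Now let $z\in\partial\Omega$ have inner normal $n$, and let $B=B_{1/2}(n)$. For $0<s\le2r_0$, put
$$v_s=\frac1{s|B|}\int_Bv(z+s\xi)\,d\xi.$$
By (2.2), the kernel of the functional $f\mapsto v_s$ is bounded by $Cs^{-3}$. For $s\le r_0$, $s'\in\{s,2s\}$, $\xi\in B$ and $|y-z|\ge6s$, Taylor's formula and $V(z,y)=0$ give
$$\Big|\frac{V(z+s'\xi,y)}{s'}-\xi\cdot\nabla_xV(z,y)\Big|\le Cs|y-z|^{-4}\le CW_{z,s}(y).$$
The mean of $\xi$ over $B$ is $n$. So the linear terms cancel in the kernels of $v_s-v_{2s}$ and of $s^{-1}v(z+sn)-v_s$.

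Since $\mathcal V1=0$, we may replace $f$ by $f-\langle f\rangle_{z,s}$. On $\Omega_{6s}(z)$ we use $s^{-3}\le CW_{z,s}$ and (A.2). This gives
$$|v_s-v_{2s}|\le C[f]_{z,s},\qquad\Big|\frac{v(z+sn)}s-v_s\Big|\le C[f]_{z,s}+C\|f\|_\infty^{2/3}[f]_{z,s}^{1/3}.$$
For $s\in[r_0,2r_0]$ we have $|v_s|\le C\|f-\bar f\|_1$. Summing the first inequality over dyadic scales and using (2.9), we get $|v_s|\le C\mathcal N(f)$ for all $s\le2r_0$. The second inequality then completes (2.12).

*Step 4. Proof of (2.13).* For $f\in W^{1,6}\subset C^{1/2}$, (2.2) and $\mathcal V1=0$ give
$$\nabla\mathcal Vf(x)=\int\nabla_xV(x,y)\big(f(y)-f(x)\big)dy.$$
Hence
$$|\nabla\mathcal Vf(x)|\le C\int_0^R\min\big\{\|f\|_\infty,\ s^{1/2}\|f\|_{W^{1,6}}\big\}\frac{ds}s,$$
which implies (2.13). ∎
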